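\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{exem}{Example}
\newtheorem*{rema}{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\vphi}{\varphi}
\newcommand{\Nklt}{\mathrm{Nklt}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1.}\ }

\begin{document}

\title[K\"ahler--Einstein potentials on stable varieties]{An elementary sharp lower bound for K\"ahler--Einstein potentials on stable varieties}
\author{Claude}
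\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tang's lower bound for the K\"ahler--Einstein potential of a stable variety near its non-klt locus. The proof also removes the iterated logarithms and the $\epsilon$ from that bound, leaving the sharp estimate $\vphi_{KE}\geq-(n+\nu_X)\log(-\log\rho)-C$. We compare the potential with a one-parameter family of explicit sub-solutions and then optimize the parameter. Ko\l odziej's estimate, capacities and auxiliary Monge--Amp\`ere equations are not used. We also recover Tang's conditional upper bounds from the classical maximum principle.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

By the theorem of Aubin and Yau \cite{Aub76,Yau78}, a projective manifold with ample canonical bundle carries a unique K\"ahler metric with $\Ric(\omega)=-\omega$. Eyssidieux--Guedj--Zeriahi \cite{EGZ09} extended this to klt varieties. Berman--Guenancia \cite{BG14} extended it to \emph{stable varieties}, that is, projective varieties $X$ with semi-log canonical singularities and $K_X$ ample. Given a K\"ahler form $\omega_X\in c_1(K_X)$, their metric can be written $\omega_{KE}=\omega_X+dd^c\vphi_{KE}$. It is characterized by the Einstein equation on $X_{reg}$ and the condition $\int_{X_{reg}}\omega_{KE}^n=c_1(K_X)^n$, where $n=\dim X$. The potential $\vphi_{KE}$ is bounded above, but it tends to $-\infty$ along the non-klt locus $\Nklt(X)$.

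\head{Question} \textit{How fast does $\vphi_{KE}$ tend to $-\infty$?}

\head{Set-up} We follow \cite{Tang}. Assume $\Nklt(X)\neq\varnothing$ and let $\cI$ be its ideal sheaf. Take an ample line bundle $L$ with a smooth Hermitian metric $h$, and finitely many sections $\sigma_j$ generating $\cI\otimes L$. The function $\rho=\sum_j|\sigma_j|^2_h$ vanishes exactly on $\Nklt(X)$. We scale $h$ so that $\rho<e^{-1}$.

\begin{defi}[\cite{DGG23}]
For a log resolution $\pi:Y\to X$ with $K_Y=\pi^*K_X+\sum_i a_iE_i$, let $\nu_X(\pi)$ be the largest number of divisors $E_i$ with $a_i=-1$ passing through one point. Let $\nu_X\in\{1,\dots,n\}$ be the minimum of $\nu_X(\pi)$ over all $\pi$.
\end{defi}

\head{Known results} Song \cite{Song} showed that $\vphi_{KE}$ is locally bounded on $X\setminus\Nklt(X)$. Di Nezza--Guedj--Guenancia \cite{DGG23} found a lower bound of $\log\log$ type with coefficient $n+\nu_X+\epsilon$. Datar--Fu--Song \cite{DFS23} found one with coefficient $2n+\epsilon$ for local metrics near an isolated log canonical singularity. The strongest general result we know is the main theorem of Tang.

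\head{Fact (\cite[Theorem A]{Tang})} Write $\log^{(j)}$ for the $j$-th iterate of $\log$. For all $k\geq1$ and $\epsilon>0$ there is a constant $C_{k,\epsilon}$ with
\begin{equation}\label{tang}
\vphi_{KE}\geq-(n+\nu_X)\sum_{j=1}^k\log^{(j)}(-\log\rho)-\epsilon\log^{(k)}(-\log\rho)+C_{k,\epsilon}.
\end{equation}
Here $h$ is understood to be scaled so that the iterated logarithms are defined.

\begin{exem}[see \cite{DGG23,Tang}]
For the Baily--Borel--Satake compactification of a ball quotient ($\nu_X=1$) or of a Hilbert modular surface ($n=\nu_X=2$), one has $\vphi_{KE}=-(n+\nu_X)\log(-\log\rho)+O(1)$.
\end{exem}

Our aim is to give a simpler proof of \eqref{tang}. It leads directly to the rate seen in these examples.

\subsection*{Unconditional lower bound}

\begin{bigthm}[= \textit{Theorem \ref{lower}}]\label{thma}
On every stable variety $X$ of dimension $n$, there is a constant $C$ such that
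$$\vphi_{KE}\geq-(n+\nu_X)\log(-\log\rho)-C.$$
\end{bigthm}

\begin{rema}
Each function $\log^{(j)}(-\log\rho)$ is bounded below, so Theorem \ref{thma} implies \eqref{tang} for all $k$ and $\epsilon$. A bound without error terms, with coefficient $n+\nu_X(\pi)$, is obtained in \cite[Theorem C]{Tang} when $\pi$ is a composition of blow-ups with smooth centers and all $a_i$ equal $-1$.
\end{rema}

\subsection*{Conditional upper bound}
To cover the two other theorems of \cite{Tang}, we also prove the following statement. It plays no role in the proof of Theorem \ref{thma}.

\begin{bigthm}[= \textit{Theorem \ref{upper}}]\label{thmb}
Suppose that $X$ has a log resolution $\pi$ with $a_i=-1$ for all $i$, and let $d=\dim X_{sing}$. Then
$$\vphi_{KE}\leq-(n-d+1)\log(-\log\rho)+C.$$
Moreover $\log(-\log\pi^*\rho)=\log(-\log|s_E|^2)+O(1)$, where $s_E$ is a section defining $\sum_i E_i$, with a smooth norm such that $|s_E|^2\leq e^{-1}$.
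\end{bigthm}

Together, Theorems \ref{thma} and \ref{thmb} contain \cite[Theorems A, B and C]{Tang}.

\subsection*{Strategy of proof}
In \cite{DGG23,Tang}, the expected singular term is turned into a sub-solution by adding the solution of an auxiliary Monge--Amp\`ere equation. This correction has to be bounded, which requires Ko\l odziej's estimate \cite{Kol98} for semi-positive forms and an Orlicz integrability estimate for the density. The error terms in \eqref{tang} are there to make that integral converge. In \cite{Tang} a capacity estimate is also used to check that the sub-solution has finite energy. Short proofs of Ko\l odziej's estimate now exist \cite{GL25,GSS26}, but they bear on only one of these steps.

We avoid all of these steps by proving a family of bounds that are \emph{linear} in $\log\rho$:
\begin{equation}\label{linear}
\vphi_{KE}\geq C\delta\log\rho+(n+\nu_X)\log\delta-C',\qquad 0<\delta\leq\delta_0,
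\end{equation}
with $C,C'$ independent of $\delta$. There are three steps.
\begin{itemize}
\item On a log resolution we write down a potential $w_\delta$ of conic type, with cone angle $2\pi\delta$ along the divisors of discrepancy $-1$. Its volume form carries a factor $\delta^{\nu_X}$, and it has logarithmic poles whose size does not depend on $\delta$.
\item We remove the poles by passing to $e^{\delta w_\delta}$, which lies between $0$ and $1$. This costs a factor $\delta^n$ in volume and gives a sub-solution that proves \eqref{linear}.
\item At each point we take $\delta=\delta_0/(-\log\rho)$.
\end{itemize}

The ingredients are classical. Using Kodaira's lemma to make up for the degeneracy of $\pi^*\omega_X$ is Tsuji's trick \cite{Tsu88}. The potentials $|s|^{2\beta}$ are the usual conic models, see \cite{CGP13}, and cones of small angle are used to approximate cusps in \cite{Gue20}. Composing an unbounded potential with a convex weight is a standard device in $L^\infty$-estimates \cite{GPT23,GL25}, where that potential solves an auxiliary equation. Barriers with an arbitrarily small logarithmic pole appear in \cite{Song}. What we add is an explicit combination of these ideas in which the dependence on $\delta$ can be read off.

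For Theorem \ref{thmb}, the barrier and the vanishing property behind the exponent $n-d+1$ are Tang's. We only shorten the verification.

\section{Preliminaries}

\subsection{The equation on a log resolution}
Let $\pi:Y\to X$ be a log resolution, meaning the normalization of $X$ composed with a projective log resolution of the normalization and its conductor. The manifold $Y$ may be disconnected. Write
$$K_Y=\pi^*K_X+\sum_{i\in I}a_iE_i,\qquad a_i\geq-1.$$
The simple normal crossing divisor $E=\sum_{i\in I}E_i$ consists of the whole exceptional locus and the strict transform of the conductor. Thus $\pi$ maps $Y^\circ:=Y\setminus E$ isomorphically onto $X\setminus\pi(E)\subset X_{reg}$. By definition, $\Nklt(X)=\bigcup_{a_i=-1}\pi(E_i)$.

Choose sections $s_i$ defining $E_i$ and smooth metrics with $|s_i|^2\leq e^{-1}$, and put
$$\theta=\pi^*\omega_X\geq0,\qquad \vphi=\pi^*\vphi_{KE},\qquad \nu=\nu_X(\pi),\qquad \ell_i=\log|s_i|^2,\qquad \ell=\sum_{i\in I}\ell_i.$$
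We normalize $dd^c$ so that $-dd^c\ell_i$ is the Chern form of $\cO_Y(E_i)$ away from $E_i$.

All we use about $\vphi_{KE}$ is its defining equation \cite[Theorem A and \S2]{BG14}. Namely, $\vphi$ is $\theta$-psh on $Y$ and smooth on $Y^\circ$, and there is a smooth volume form $dV_Y$ on $Y$ such that
\begin{equation}\label{MA}
(\theta+dd^c\vphi)^n=e^\vphi\mu\ \text{ on }Y^\circ,\qquad \int_{Y^\circ}e^\vphi\mu=\int_Y\theta^n,\qquad\text{where }\mu=\prod_{i\in I}|s_i|^{2a_i}\,dV_Y.
\end{equation}
The value of a $\theta$-psh function at a point of $E$ is its upper limit along $Y^\circ$. It is therefore enough to prove our estimates on $Y^\circ$.

We write $\rho$ for $\pi^*\rho$. There is a constant $B\geq1$ such that, on $Y^\circ$,
\begin{equation}\label{rho}
dd^c\log\rho\geq-B\theta,\qquad 0<\rho\leq B\prod_{a_i=-1}|s_i|^2.
\end{equation}
Indeed, the curvature of $(L,h)$ is at most a multiple of $\omega_X$, and each $\pi^*\sigma_j$ vanishes on every $E_i$ with $a_i=-1$.

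\subsection{Comparison with sub-solutions}
The next lemma is a well-known form of the comparison principle, cf.\ \cite[\S2]{BEGZ10}. In our situation it follows from one basic fact of Bedford--Taylor theory \cite{BT82}: the Monge--Amp\`ere measure of a bounded $\theta$-psh function on $Y$ has mass $\int_Y\theta^n$.

\begin{lemm}\label{comparison}
Let $v\in\cC^\infty(Y^\circ)$ be bounded above, with $\theta+dd^cv\geq0$ and $(\theta+dd^cv)^n\geq e^v\mu$. Then $v\leq\vphi$.
\end{lemm}

\begin{proof}
Being bounded above, $v$ extends to a $\theta$-psh function on $Y$. For all but countably many $\eta>0$, the set $\{v-\eta=\vphi\}$ has Lebesgue measure zero. Fix such an $\eta$ and let $g=\max(\vphi,v-\eta)$. On the open subset of $Y^\circ$ where $v-\eta\neq\vphi$, the function $g$ is smooth and $(\theta+dd^cg)^n\geq e^g\mu$. Hence, for every $k$,
$$\int_{Y^\circ\cap\{g>-k\}}e^g\mu\leq\int_Y\big(\theta+dd^c\max(g,-k)\big)^n=\int_Y\theta^n=\int_{Y^\circ}e^\vphi\mu.$$
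Let $k\to\infty$. Since $g\geq\vphi$ and both are continuous on $Y^\circ$, we get $g=\vphi$ there, that is, $v-\eta\leq\vphi$. Now let $\eta\to0$.
\end{proof}

\subsection{Kodaira's lemma}

\begin{lemm}\label{kodaira}
There are a K\"ahler form $\omega_Y$ on $Y$, a function $\psi\in\cC^\infty(Y^\circ)$ and a constant $N>0$ such that $\theta+dd^c\psi\geq2\omega_Y$ and $N\ell\leq\psi\leq0$ on $Y^\circ$.
\end{lemm}

\begin{proof}
Let $A$ be an ample line bundle on $Y$ and $\omega_A\in c_1(A)$ a K\"ahler form. Since $K_X$ is ample, $\pi_*(A^{-1})\otimes\cO_X(rK_X)$ is globally generated for $r$ large and divisible. So $\pi^*\cO_X(rK_X)\otimes A^{-1}$ has finitely many sections $\tau_j$ with no common zero in $Y^\circ$. Give this bundle a metric with curvature $r\theta-\omega_A$, scaled so that $\psi:=\frac1r\log\sum_j|\tau_j|^2\leq0$. Then $\theta+dd^c\psi\geq\omega_A/r=:2\omega_Y$. By the Nullstellensatz, a power of $\prod_i s_i$ lies locally in the ideal generated by the $\tau_j$. As $Y$ is compact and $\ell\leq-1$, this gives $\psi\geq N\ell$ for $N$ large.
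\end{proof}

\section{Volume of conic metrics}

Fix $\kappa\in(0,1]$ such that $\kappa\,dd^c\ell_i\geq-\omega_Y/|I|$ on $Y^\circ$ for all $i$. For $0<\delta\leq1$, define
$$w_\delta=\psi+\kappa\sum_{i\in I}\frac{|s_i|^{2\beta_i}-1}{\beta_i},\qquad\text{where}\quad
\beta_i=\begin{cases}\delta&\text{if }a_i=-1,\\ (1+a_i)/2&\text{if }a_i>-1.\end{cases}$$
From now on, $c$ denotes a positive constant that may change from line to line but \emph{does not depend on $\delta$}.

\begin{prop}\label{cone}
On $Y^\circ$ we have $(N+1)\ell\leq w_\delta\leq0$, $\theta+dd^cw_\delta>0$, and
$$(\theta+dd^cw_\delta)^n\geq c\,\delta^\nu\prod_{i\in I}|s_i|^{2(\beta_i-1)}\,dV_Y.$$
\end{prop}

\begin{proof}
The bounds on $w_\delta$ follow from $\ell_i\leq(e^{\beta_i\ell_i}-1)/\beta_i\leq0$. Put $\gamma_i=|s_i|^2\,d\ell_i\wedge d^c\ell_i$. Then
$$dd^c\big(|s_i|^{2\beta_i}/\beta_i\big)=|s_i|^{2\beta_i}dd^c\ell_i+\beta_i|s_i|^{2(\beta_i-1)}\gamma_i,$$
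so Lemma \ref{kodaira} and the choice of $\kappa$ give
\begin{equation}\label{conemetric}
\theta+dd^cw_\delta\geq\omega_Y+\kappa\sum_{i\in I}\beta_i|s_i|^{2(\beta_i-1)}\gamma_i>0.
\end{equation}

Fix $y\in Y$ and let $J=\{i: y\in E_i\}$. Near $y$, for $i\in J$, write $|s_i|^2=|z_i|^2e^{g_i}$, where the $z_i$ are part of a coordinate system and the $g_i$ are smooth. Up to a positive constant,
$$\gamma_i=e^{g_i}\sqrt{-1}\,(dz_i+z_i\partial g_i)\wedge\overline{(dz_i+z_i\partial g_i)}.$$
Hence $\omega_Y^{n-|J|}\wedge\bigwedge_{i\in J}\gamma_i$ is smooth near $y$ and positive at $y$. Choose a neighborhood $U$ of $y$, independent of $\delta$, on which this form is at least $c\,dV_Y$ and $|s_i|\geq c$ for $i\notin J$. Take the $n$-th power of \eqref{conemetric}. All terms are non-negative, and keeping just one of them gives
$$(\theta+dd^cw_\delta)^n\geq c\prod_{i\in J}\beta_i|s_i|^{2(\beta_i-1)}\,dV_Y\quad\text{on }U\cap Y^\circ.$$
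At most $\nu$ indices in $J$ have $a_i=-1$, so $\prod_{i\in J}\beta_i\geq c\,\delta^\nu$. For $i\notin J$, the factor $|s_i|^{2(\beta_i-1)}\leq|s_i|^{-2}$ is bounded on $U$, so it can be inserted after decreasing $c$. Finitely many such $U$ cover $Y$.
\end{proof}

\section{Proof of Theorem \ref{thma}}

\begin{theo}[= \textit{Theorem \ref{thma}}]\label{lower}
For every log resolution $\pi$, there is a constant $C$ such that
$$\vphi\geq-(n+\nu)\log(-\log\rho)-C,\qquad \nu=\nu_X(\pi).$$
In particular, this holds with $\nu=\nu_X$.
\end{theo}

\begin{proof}
Let $M=n(N+1)$. Fix $\delta_0>0$ so small that
$$\delta_0+(M+1)B\delta_0\leq1,\qquad\text{and}\qquad M\delta_0\leq(1+a_i)/2\ \text{ whenever }a_i>-1.$$
For $0<\delta\leq\delta_0$, consider the smooth function on $Y^\circ$
$$v_\delta=e^{\delta w_\delta}+(M+1)\,\delta\log\rho\ \leq1.$$
We have $dd^ce^{\delta w_\delta}\geq\delta e^{\delta w_\delta}dd^cw_\delta$ and $e^{\delta w_\delta}\leq1$. By \eqref{rho} and the first condition on $\delta_0$,
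$$\theta+dd^cv_\delta\geq\big(1-(M+1)B\delta\big)\theta+\delta e^{\delta w_\delta}dd^cw_\delta\geq\delta e^{\delta w_\delta}(\theta+dd^cw_\delta)>0.$$
Take $n$-th powers and apply Proposition \ref{cone}, noting that $e^{n\delta w_\delta}\geq e^{M\delta\ell}$:
$$(\theta+dd^cv_\delta)^n\geq c\,\delta^{n+\nu}\prod_{i\in I}|s_i|^{2(\beta_i-1+M\delta)}\,dV_Y.$$
If $a_i=-1$, the exponent $\beta_i-1+M\delta$ equals $a_i+(M+1)\delta$. If $a_i>-1$, it is at most $a_i$ by the second condition on $\delta_0$. Using $|s_i|\leq1$, then \eqref{rho}, then $e^{v_\delta}\leq e\,\rho^{(M+1)\delta}$, we find
$$(\theta+dd^cv_\delta)^n\geq c\,\delta^{n+\nu}\Big(\prod_{a_i=-1}|s_i|^2\Big)^{(M+1)\delta}\mu\geq c\,\delta^{n+\nu}\rho^{(M+1)\delta}\mu\geq c_0\,\delta^{n+\nu}e^{v_\delta}\mu,$$
with $c_0>0$ independent of $\delta$. So Lemma \ref{comparison} applies to $v_\delta+\log(c_0\delta^{n+\nu})$ and gives
$$\vphi\geq(M+1)\,\delta\log\rho+(n+\nu)\log\delta+\log c_0\quad\text{on }Y^\circ,\ \text{ for all }\delta\in(0,\delta_0].$$
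Given $y\in Y^\circ$, use this inequality with the number $\delta=\delta_0/(-\log\rho(y))\leq\delta_0$. It reads
\[
\vphi(y)\geq-(n+\nu)\log(-\log\rho(y))-(M+1)\delta_0+(n+\nu)\log\delta_0+\log c_0.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thmb}}

\begin{theo}[= \textit{Theorem \ref{thmb}}]\label{upper}
Suppose that $a_i=-1$ for all $i\in I$. Let $d=\dim X_{sing}$ and $t=-\ell\geq1$. Then $\log(-\log\rho)=\log t+O(1)$, and
$$\vphi\leq-(n-d+1)\log t+C.$$
\end{theo}

\begin{proof}
We have $\rho\leq Be^{-t}$ by \eqref{rho}. The sections $\pi^*\sigma_j$ have no common zero in $Y^\circ$, so the Nullstellensatz gives $\log\rho\geq-Ct$, as in Lemma \ref{kodaira}. Since $t\geq1$ and $-\log\rho\geq1$, the first assertion follows.

Put $\gamma=dt\wedge d^ct$. Then $\gamma^2=0$ and $\gamma\leq Ce^t\omega_Y$. Since $\mu=e^t\,dV_Y$, we get
\begin{equation}\label{gamma}
\omega_Y^{n-1}\wedge\gamma\leq C\mu.
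\end{equation}
Next, $\theta^{d+1}\wedge\gamma$ extends smoothly to $Y$; this is essentially the Claim in the proof of \cite[Theorem B]{Tang}. To see it, let $f=(f_1,\dots,f_q)$ be $\pi$ followed by a local embedding of $X$. Then $\theta^{d+1}$ is a combination, with smooth coefficients, of forms $\alpha\wedge\overline{\alpha'}$, where $\alpha$ and $\alpha'$ are wedge products of $d+1$ of the $df_k$. Since $\pi(E_i)\subset\Nklt(X)\subset X_{sing}$, the map $f|_{E_i}$ has rank at most $d$. So $\alpha$ restricts to zero on $E_i=(z_i=0)$, which means that $\alpha\wedge dz_i/z_i$ is holomorphic. Hence $\alpha\wedge\partial t$ is smooth, and so is $\alpha'\wedge\partial t$.

Let $m=n-d+1\geq2$ and $0<\epsilon\leq1$. The constants below do not depend on $\epsilon$. As $\vphi$ is bounded above, the function
$$F=\vphi+m\log t-\epsilon t$$
tends to $-\infty$ along $E$, so it attains its maximum at a point $y\in Y^\circ$. The form $dd^ct$ is bounded and $dd^cF(y)\leq0$. Thus, at $y$,
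$$0\leq\theta+dd^c\vphi\leq\theta+C\lambda\,\omega_Y+mt^{-2}\gamma,\qquad\text{where }\lambda=\epsilon+1/t\leq2.$$
Expand the $n$-th power of the right-hand side. The terms without $\gamma$ and the terms containing $\theta^{d+1}\wedge\gamma$ are at most $C\,dV_Y=Ce^{-t}\mu$. The others are multiples of $t^{-2}\theta^j\wedge(\lambda\omega_Y)^{n-1-j}\wedge\gamma$ with $j\leq d$, and are at most $Ct^{-2}\lambda^{m-2}\mu$ by \eqref{gamma}. So \eqref{MA} gives $e^\vphi\leq C(e^{-t}+t^{-2}\lambda^{m-2})$ at $y$, and therefore
$$e^{F(y)}\leq C\big(t^me^{-t}+(1+\epsilon t)^{m-2}e^{-\epsilon t}\big)\leq C'.$$
Hence $F\leq\log C'$ on $Y^\circ$. Letting $\epsilon\to0$ completes the proof.
\end{proof}

\end{document}
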